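\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Generators and operator products of quiver W-algebras}
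\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary quiver, with loops and multiple arrows allowed, we classify the integrable currents that commute with the screening charges of Kimura and Pestun. They have a basis labelled by dominant differential monomials, and they are the same for the two dual families of screening charges. This holds even at masses where the integral formula for $qq$-characters diverges. For non-resonant masses, in particular generic ones, we prove the conjecture that the fundamental currents generate the quiver W-algebra. We also show that the orders of the poles in their operator products are the graded dimensions of the preprojective algebra.
\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt

\section{Introduction}

Fix a finite quiver $\Gamma$ and attach a mass $\mu_e\in\BC^\times$ to each arrow. To these data Kimura and Pestun \cite{KP} associate free fields $Y_i(x)$, screening charges, and an algebra $W_{q_1,q_2}(\Gamma)$ of currents commuting with the charges. They build fundamental currents $T_i=Y_i+\cdots$ by cancelling poles recursively, match them with Nekrasov's $qq$-characters \cite{Nek1}, and conjecture that they generate the algebra \cite[\S5.2]{KP}. For a general quiver they check the first step of the recursion. In this paper we determine the whole commutant, and the singularities of the products of its generators.

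Outside finite type the currents are infinite sums, so one has to say which sums are allowed. We ask that they be finite in the direction of each single reflection, as in an integrable module. Some condition is necessary: without one, both the conjecture and the duality $q_1\leftrightarrow q_2$ fail already for $A_1$ (Sec.~\ref{sec:nonint}).

Theorem~\ref{thm:main} says that an integrable current is determined by its dominant part, and that the dominant part can be prescribed freely. Derivatives and powers of the $Y_i$ of any order are allowed. The theorem also gives the duality $q_1\leftrightarrow q_2$. Both statements hold for every quiver and all parameters satisfying \eqref{eq:ass} below. Finally, the theorem proves the generation conjecture when the masses are non-resonant, and also whenever the contractions of the $Y_i$ are meromorphic.

Theorem~\ref{thm:poles} concerns the product $T_i(x)T_j(y)$, with its scalar prefactor removed. For non-resonant masses the order of its pole at $y=ax$ is exactly
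\begin{equation}\label{eq:n}
 n_{ij}(a)=\dim\Pi_{ij}(qa)+\dim\Pi_{ji}(q/a),\qquad q=q_1q_2 .
\end{equation}
Here $\Pi_{ij}(a)$ is the part of the preprojective algebra spanned by paths from $i$ to $j$ of total mass $a$. For Dynkin quivers these numbers are the pole orders of the normalized R-matrices of the quantum loop algebra. For the other connected quivers they are coefficients of the inverse mass-deformed Cartan matrix.

Earlier proofs in the operator formalism treat particular currents in finite type. They cover type $A$ \cite{SKAO,FF,AKOS}, the first fundamental current in classical types \cite{FR}, and rank two \cite{BP}. The most recent result we know is due to Assakaf \cite{As}. It concerns fields without derivatives, and in the simply-laced case it reaches the minuscule nodes. Finite $qq$-characters for fermionic screenings are treated in \cite{FJM}. For general $\Gamma$, the integral formula for $qq$-characters and the regularity of their expectation values are due to Nekrasov \cite{Nek1,Nek2}; a free field version of the formula appears in \cite{Kim}. We reprove the cancellation of poles for these integrals in the operator form that we need. What is new for general quivers is the converse, the passage to resonant masses, and formula \eqref{eq:n}.

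All series are formal in the gauge couplings. We do not treat fractional quivers \cite{KP2}.

\subsubsection*{Notes}
The plan of solving the problem at one node and then counting dominant monomials comes from the theory of $q$-characters \cite{FR2,FM,Her}, where the screening operators are derivations. Here they are not, and Sec.~\ref{sec:one} needs a different argument. The Hecke correspondences in Sec.~\ref{sec:general} are Nakajima's \cite{Nak1,Nak2}, and we push forward from them by residues as in \cite{Neg}. For Dynkin quivers, the affine space used in the proof of Theorem~\ref{thm:poles} appears in \cite{KS}, and Fujita \cite{Fuj} used it to compute R-matrix denominators.

\section{Free fields and screening charges}

\subsection{Quiver and masses}
Let $H$ be the set of arrows of the double of $\Gamma$, and let $\bar h$ be the reverse of $h\in H$. Let $\ell_i$ be the number of loops of $\Gamma$ at the node $i$. For $e\in\Gamma_1$ put $m_e=\mu_e^{-1}$ and $m_{\bar e}=\mu_e/q$, so that $m_hm_{\bar h}=q^{-1}$. The mass-deformed Cartan matrix is
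\begin{equation}
 c_{ij}=(1+q^{-1})\delta_{ij}-\sum_{h:i\to j}m_h .
\end{equation}
The matrix $c^{[p]}$ is obtained by raising all parameters to the power $p$. Put $\Lambda=q_1^{\BZ}q_2^{\BZ}$. We always assume
\begin{equation}\label{eq:ass}
 \Lambda\simeq\BZ^2,\qquad \det c^{[p]}\neq0\ \text{ for }p\neq0,\qquad \mu_e\notin\Lambda\ \text{ if $e$ is a loop}.
\end{equation}
The second condition is already needed in \cite{KP} to define the $Y_i$.

Let $G\subset\BC^\times$ be the group generated by $q$ and the $\mu_e$. We call the masses \emph{non-resonant} if $q_2^n\notin G$ for $n\ne0$ and there is a homomorphism $\hgt:G\to\mathbb R$ that is positive on $q^{-1}$ and on all $m_h$. This holds if $q_1,q_2$ and the $\mu_e$ are multiplicatively independent, and also if all $\mu_e=q^{1/2}$. For a tree, any masses can be brought to the latter form by rescaling the arguments of the $Y_i$.

\subsection{Vertex operators}
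Define
\begin{equation}\label{eq:zeta}
 g(t)=\frac{1-t}{1-q_1t},\qquad \eta(t)=\frac1{g(t)},\qquad
 \zeta(t)=\frac{(1-q_1t)(1-q_2t)}{(1-t)(1-qt)} .
\end{equation}
These functions satisfy
\begin{equation}\label{eq:id}
 \zeta(t)=\zeta\Big(\frac1{qt}\Big)=\frac{g(q_2t)}{g(t)}=q_1^{-1}\eta(t)\,\eta\Big(\frac1{qt}\Big),
 \qquad g\Big(\frac1{q_1t}\Big)=q_1^{-1}\eta(t).
\end{equation}
We use the operators $Y_i(x)$ and $S_i(w)$ of \cite[\S3]{KP} only through the following properties. With normal ordering understood,
\begin{equation}\label{eq:A}
 S_i(q_2w)=q_1^{1-\ell_i}A_i(qw)^{-1}S_i(w),\qquad
 A_i(x)^{-1}=\frac{\prod_{h:i\to j}Y_j(m_hx)}{Y_i(x)\,Y_i(x/q)} .
\end{equation}
Each $A_i^{-1}$ carries a formal coupling $\fq_i$, which we do not write; the constant in \eqref{eq:A} fixes its normalization. The contraction of $Y_i(x)$ with $S_j(w)$ is $g(w/x)^{\delta_{ij}}$, and with $A_j(y)^{-1}$ it is $\zeta(x/y)^{\delta_{ij}}$. In both cases the two orders give the same rational function. Finally
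\begin{equation}
 Y_i(x)Y_j(y)=f_{ij}(y/x)^{-1}:\!Y_i(x)Y_j(y)\!:
\end{equation}
for a power series $f_{ij}$ with constant term $1$.

The screening charge is $\sum_{n\in\BZ}S_i(q_2^nw)$. The \emph{dual} screening charge is defined by exchanging $q_1$ and $q_2$ everywhere. This exchange does not affect $A_i$, $\zeta$ or $f_{ij}$.

\subsection{Local fields}
A \emph{site} is a pair $(i,a)\in\Gamma_0\times\BC^\times$. Write $Y_{i,a}=Y_i(az)$ and $\p=z\,d/dz$. All positions are measured in units of $z$. The normal ordered fields form the commutative ring
\begin{equation}
 \cP=\BC\big[Y_{i,a}^{\pm1},\ \p^kY_{i,a}\big]=\BC\big[Y_{i,a}^{\pm1},\ \p^k\log Y_{i,a}\big],\qquad k\geq1 .
\end{equation}
For a set of sites $X$, a field is \emph{$X$-dominant} if, in the first presentation, it contains no negative power of $Y_{i,a}$ with $(i,a)\in X$. It is \emph{dominant} if this holds at all sites. The \emph{dominant part} of a field is the sum of its dominant monomials.

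A \emph{weight} is a finitely supported integer function $u$ on sites. We grade $\cP$ by weights, giving $\p^kY_{i,a}$ degree one at $(i,a)$ for all $k\ge0$. We also write $u$ as the collection of formal sums $u_i=\sum_a u(i,a)\,a$. For a formal sum $D=\sum n_a\,a$ put $D^\vee=\sum n_a\,a^{-1}$ and $\varphi[D]=\prod\varphi(a)^{n_a}$. Put $Y[u]=\prod_iY_i[u_i]$. Then
\begin{equation}
 Y[u]\prod_iA_i[V_i]^{-1}=Y[u-Vc].
\end{equation}
The map $V\mapsto Vc$ is injective. Indeed, if $Vc=0$, then by \eqref{eq:ass} all power sums of $V$ with $p\neq0$ vanish.

\subsection{Integrable series}
A \emph{series} below $u$ is a sum $F=\sum_{V\geq0}F_V$, where $F_V\in\cP$ has weight $u-Vc$. We require finitely many nonzero terms for each value of $|V|=\sum V(i,a)$.

A \emph{block} is a set of sites $\beta=\{i\}\times a\Lambda$. A \emph{$\beta$-string} of $F$ is the sum of all $F_V$ for which $V$ has prescribed values outside $\beta$. The series is \emph{integrable} if all its strings are finite sums.

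By \eqref{eq:ass}, if $(i,a)\in\beta$ and $h:j\to i$, then $(j,a/m_h)\notin\beta$. If $V\ge0$ and the weight $u-Vc$ is nonnegative on $\beta$, then
\begin{equation}\label{eq:bound}
 V(i,a)\leq u(i,a)+\sum_{h:j\to i}V(j,a/m_h),\qquad (i,a)\in\beta .
\end{equation}
Hence only finitely many such $V$ have prescribed values outside $\beta$.

\subsection{The screening equation}
Fix a node $i$. For $F\in\cP$, let $F^{[w]}$ be the result of the substitution $Y_i(x)\mapsto g(w/x)Y_i(x)$. It is rational in $w$, and the substitution preserves weights and $X$-dominance.

By Wick's theorem, $[F,S_i(w)]$ is a sum of delta functions and their derivatives, read off from the principal parts of $F^{[w]}$. Put $\sigma_n(w)=S_i(q_2^nw)/S_i(w)$. For $n\geq0$, \eqref{eq:A} gives
\begin{equation}\label{eq:sigma}
 \sigma_n(w)=\prod_{k=0}^{n-1}q_1^{1-\ell_i}A_i(qq_2^kw)^{-1},\qquad
 \sigma_{-n}(w)=\prod_{k=1}^{n}q_1^{\ell_i-1}A_i(qq_2^{-k}w).
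\end{equation}
Commutation with the screening charge therefore means that, for all $b$,
\begin{equation}\label{eq:S}
 \sum_{n\in\BZ}\PP_{w=b}\Big(F^{[q_2^nw]}\,\sigma_n(w)\Big)=0 .
\end{equation}
Here $\PP$ is the principal part, and $\sigma_n$ is Taylor expanded at $b$. Finitely many $n$ contribute. We say that $F$ \emph{solves \eqref{eq:S} on $\beta$} if this holds for all $(i,b)\in\beta$.

A \emph{current} is an integrable series whose $\beta$-strings solve \eqref{eq:S} on $\beta$, for every block $\beta$. Let $\cW_u$ be the space of currents below $u$. These spaces make up the quiver W-algebra.

\subsection{Collision of points}
We will let sites depend on parameters $s\in\BC^n$ and collide at $s=0$. \emph{Generic} means outside a countable union of proper analytic subsets. Laurent expansions in several variables are iterated, in a fixed order.

\begin{lemma}\label{lem:coll}
Let $F(s)$ be a finite sum of monomials whose sites are holomorphic in $s$ and whose coefficients are meromorphic in $s$. The masses may also depend holomorphically on $s$. Suppose that, for generic $s$, $F(s)$ solves \eqref{eq:S} on the block of each site whose limit lies in $\beta$. Then the Laurent expansion of $F(s)$ at $s=0$ solves \eqref{eq:S} on $\beta$, where $\sigma_n$ is also expanded if the masses vary.
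\end{lemma}

\begin{proof}
Regard the $Y_j$ as arbitrary nonvanishing holomorphic germs, and fix $(i,b)\in\beta$. Let $\Phi(w,s)$ be the sum of $F(s)^{[q_2^nw]}\sigma_n(w)$ over the finitely many $n$ for which a pole can tend to $b$. Take a small circle around $b$. For small generic $s$, all poles of $\Phi$ inside the circle cancel by hypothesis. So $\oint(w-b)^k\Phi\,dw=0$ for $k\geq0$.

After multiplication by a common denominator depending only on $s$, the function $\Phi$ is holomorphic for $w$ near the circle and $s$ near $0$. We may therefore expand in $s$ under the integral.
\end{proof}

\section{Pole cancellation at one node}\label{sec:one}

In this section we fix a block $\beta=\{i\}\times a\Lambda$ and find all finite strings that solve \eqref{eq:S} on it.

\subsection{Reflections}\label{sec:theta}
For weights $W$ and $V$ put
\begin{equation}\label{eq:N}
 C=W-Vc,\qquad N=\sum_j(W_j-V_j)V_j^\vee+\sum_{(e:j\to k)\in\Gamma_1}m_eV_jV_k^\vee .
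\end{equation}
Let $W$ consist of generic sites $(i,x_1),\dots,(i,x_n)$, each with multiplicity one, together with other generic sites of any sign. For $\cJ\subset\{1,\dots,n\}$ let $V$ consist of the sites $(i,x_k)$ with $k\in\cJ$. Define
\begin{equation}\label{eq:theta}
 \Theta=\sum_{\cJ}\zeta[N]\,Y[C].
\end{equation}
For $\Gamma=A_1$ this is the higher weight current of \cite{Nek1,KP}.

We claim that $\Theta$ solves \eqref{eq:S} on the block of each $\phi=x_k$. Pair a subset $\cJ\not\ni k$ with $\cJ'=\cJ\cup\{k\}$, and write $C_i=\phi+D$. Using $\zeta(t)=\zeta(1/qt)$ we get
\begin{equation}
 C_i'=D-\phi/q+\phi\sum_{h:i\to i}m_h,\qquad
 \frac{\zeta[N']}{\zeta[N]}=\zeta[D/\phi]\prod_{e:i\to i}\zeta(m_e).
\end{equation}
In this block the term $\cJ$ has only the simple pole $w=\phi/q_1$, and the term $\cJ'$ only the simple pole $w=\phi/q$. In \eqref{eq:S} at $b=\phi/q$ they contribute $Y[C']/(1-qw/\phi)$ times, respectively,
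\begin{equation}
 q_1^{1-\ell_i}(1-q_1^{-1})\,g[\phi D^\vee/q_1]\,\zeta[N]
 \quad\text{and}\quad
 (1-q_1)\,g[\phi D^\vee/q]\prod_{h:i\to i}g(m_h)\;\zeta[N'] .
\end{equation}
By \eqref{eq:id}, $\zeta[D/\phi]=g[\phi D^\vee/q_1]/g[\phi D^\vee/q]$ and $\zeta(m_e)g(m_e)g(m_{\bar e})=q_1^{-1}$. So the two contributions cancel. The equations at $b$ and $q_2b$ are equivalent, and the claim follows.

Now let the sites $(i,x_k)$ tend to $\beta$, and the other sites of $W$ to sites outside $\beta$. Every $\beta$-dominant monomial $d$ is, up to a factor, a Taylor coefficient of such a $Y[W]$ in the logarithms of the positions. Let $\Theta[d]$ be the same Laurent coefficient of $\Theta$, and extend linearly in $d$. By Lemma~\ref{lem:coll}, $\Theta[d]$ is a finite string that solves \eqref{eq:S} on $\beta$. It equals $d$ plus terms with larger $V$.

\subsection{Recovering a field from one pole}

\begin{lemma}\label{lem:rec}
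Let $F\in\cP$ have weight $u$, and put $r=u(i,q_1b)-u(i,b)$.
\begin{enumerate}
\item If $r>0$ and the coefficients of $\PP_{w=b}F^{[w]}$ are $X$-dominant, then $F$ is $X$-dominant.
\item If $r=0$, $F^{[w]}$ is regular at $b$, and $F$ does not involve the site $(i,b)$, then $F$ does not involve $(i,q_1b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=be^s$. Up to an invertible germ, $g(w/x)$ equals $s-y$ near $x=be^y$, equals $(s-y)^{-1}$ near $x=q_1be^y$, and equals $1$ near any other point. Hence $F^{[w]}=\rho(F^{\rm sing})$. Here $F^{\rm sing}$ is obtained by multiplying $Y_i$ by $(s-y)^{\pm1}$ at the two sites, and $\rho$ multiplies $Y_i$ by the invertible germs. The automorphisms $\rho^{\pm1}$ of $\cP((s))$ preserve $\cP[[s]]$ and $X$-dominance.

Write $F$ as $Y[u]$ times a polynomial in the variables $\p^k\log Y$. The singular substitution multiplies $Y[u]$ by $s^{-r}$. It subtracts $(k-1)!\,s^{-k}$ from $\p^k\log Y_{i,b}$ and adds the same quantity to $\p^k\log Y_{i,q_1b}$. Thus
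\begin{equation}
 F^{\rm sing}\in s^{-r}\big(F+s^{-1}\cP[s^{-1}]\big).
\end{equation}
If $r>0$, then $F^{\rm sing}=\PP F^{\rm sing}=\PP\rho^{-1}(\PP F^{[w]})$, and $F$ is one of its coefficients. This proves (1).

In case (2), $F^{\rm sing}$ is regular, so it equals $F$. Then $F$ is invariant under translation of the variables $\p^k\log Y_{i,q_1b}$ by the vector $((k-1)!\,s^{-k})_k$, for every $s\neq0$. In any finite set of coordinates these vectors span the whole space. So $F$ is independent of these variables. Since $u(i,q_1b)=0$, this proves (2).
\end{proof}

\subsection{Reflections give all solutions}

\begin{proposition}\label{prop:one}
A finite $\beta$-string solves \eqref{eq:S} on $\beta$ if and only if it is a finite sum $\sum_V\Theta[d_V]$, with $d_V$ a $\beta$-dominant field of weight $u-Vc$.
\end{proposition}

\begin{proof}
One direction is Sec.~\ref{sec:theta}. Let $F\neq0$ be a solution. Divide $\beta$ into rows $\beta_t=\{i\}\times aq_2^tq_1^\BZ$. Order the indices $V$ lexicographically by their row sums, starting from large $t$, and break ties in any fixed way. Let $V^0$ be the least index with $F_{V^0}\neq0$. We show that $F_{V^0}$ is $\beta$-dominant.

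Fix $t$, and consider the indices $V$ that have the same row sums as $V^0$ in all rows above $t$. We prove by descending induction on $|V|$ that these $F_V$ are $\beta_t$-dominant. The induction starts because $F$ is finite.

Take $(i,b)\in\beta_t$ and the component of \eqref{eq:S} of weight $u-Vc$. For $n>0$, the factors $A_i^{-1}$ of $\sigma_n$ sit in rows above $t$. The corresponding term of $F$ would have index less than $V^0$, so it vanishes. The factors $A_i$ of $\sigma_{-n}$ sit in rows $t,t-1,\dots$. We are left with
\begin{equation}\label{eq:down}
 \PP_{w=b}F_V^{[w]}=-\sum_{n>0}\PP_{w=b}\Big(F_{V_n}^{[q_2^{-n}w]}\sigma_{-n}(w)\Big),
\end{equation}
where $|V_n|=|V|+n$ and the induction hypothesis applies to $V_n$. The only factor of $\sigma_{-n}$ in the row $\beta_t$ is $Y_i(q_1w)$, to the first power. So the right side of \eqref{eq:down} is $\beta_t$-dominant. There are two cases.

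Suppose the weight $u-Vc$ is not identically zero on $\beta_t$. It has finite support, so for some $b$ it is larger at $q_1b$ than at $b$. Lemma~\ref{lem:rec}(1) shows that $F_V$ is $\beta_t$-dominant.

Suppose the weight vanishes on $\beta_t$. Then $F_{V_n}$ is $\beta_t$-dominant and has degree $-1$ at $(i,q_1b)$, so it is zero. Hence $F_V^{[w]}$ has no pole in the row. If $F_V$ involved a site of the row, we could take $(i,q_1b)$ to be the one with the least power of $q_1$, contradicting Lemma~\ref{lem:rec}(2). This completes the induction.

Now replace $F$ by $F-\Theta[F_{V^0}]$. The least index strictly increases. By \eqref{eq:bound} it stays in a finite set, so after finitely many steps we reach zero.
\end{proof}

Since $\Theta$ is unitriangular, we obtain:
\begin{equation}\label{eq:top}
 \text{if $F$ is a current and $|V|$ is minimal with $F_V\ne0$, then $F_V$ is dominant.}
\end{equation}

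\section{Pole cancellation for a general quiver}\label{sec:general}

In this section the masses are non-resonant.

\subsection{Graded quiver varieties}
Regard weights $V,W\geq0$ as vector spaces graded by sites. Consider linear maps
\begin{equation}
 B_h:V_{i,a}\to V_{j,m_ha}\quad(h:i\to j),\qquad I:W_{i,a}\to V_{i,a},\qquad J:V_{i,qa}\to W_{i,a}.
\end{equation}
They are \emph{stable} if the image of $I$ generates $V$ under the $B_h$. Let $Z(V)$ be the space of stable data modulo $\prod GL(V_{i,a})$. The graded quiver variety $\fM(V,W)\subset Z(V)$ is the zero locus of
\begin{equation}\label{eq:moment}
 \sum_h\sgn(h)B_hB_{\bar h}+IJ\in R(V,V),\qquad R(V,V')=\bigoplus_{i,a}\Hom(V_{i,qa},V'_{i,a}),
\end{equation}
where $\sgn(e)=1=-\sgn(\bar e)$.

We now let $V_i=\sum_a a\,V_{i,a}$ denote the tautological bundles with their weights. Define $C$ and $N$ by \eqref{eq:N}, and put $\Omega=N+q^{-1}N^\vee$. We use the following standard facts \cite{Nak1,Nak2}; see \cite{Gin} for quivers with loops.
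\begin{itemize}
\item The section \eqref{eq:moment} is transversal, so $\fM(V,W)$ is smooth of pure dimension.
\item $\fM(V,W)$ is projective over the spectrum of the ring of invariant functions of $(B,I,J)$.
\item On $\fM(V,W)$, $\Omega$ is the class of the cotangent bundle of the ungraded quiver variety. Thus each of its weight components is a vector bundle. The component of weight $1$ is $T^*\fM(V,W)$.
\end{itemize}

\subsection{The $qq$-character}
A bundle of weight $a$ has multiplicative Chern roots $ae^\xi$. We extend the notation $\varphi[\,\cdot\,]$ to these roots by Taylor expansion in $\xi$. Put $\hat\eta(ae^\xi)=\eta(ae^\xi)$ for $a\neq1$, and $\hat\eta(e^\xi)=-\xi\,\eta(e^\xi)$. This is a power series in $\xi$, invertible unless $a=q_1^{-1}$.

Let $W$ consist of sites $(i_1,x_1),\dots,(i_n,x_n)$ with $x_k/x_l\notin G\Lambda$ for $k\ne l$. A stable $V$ is supported at positions $x_k\gamma$ with $\gamma\in G$ and $\hgt\gamma\geq0$. Hence $J=0$. Since arrows raise the height, stability means that all the maps
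\begin{equation}\label{eq:tau}
 \tau_{i,a}=(I,B):\ E_{i,a}=W_{i,a}\oplus\bigoplus_{h:j\to i}V_{j,a/m_h}\longrightarrow V_{i,a}
\end{equation}
are surjective. So $Z(V)$ is a tower of Grassmann bundles, and $\fM(V,W)$ is projective. Nekrasov's formula, localized to the graded quiver varieties, reads
\begin{equation}\label{eq:T}
 T(W)=\sum_VT_V,\qquad T_V=\int_{\fM(V,W)}\kappa\;Y[C],\qquad \kappa=q_1^{-\rk N}\hat\eta[\Omega].
\end{equation}
We have $T_0=Y[W]$, and the coefficients are rational in the $x_k$ and the masses. For $n=1$ we write $T(W)=T_{i_1}(x_1)$.

A stable $V$ is spanned by paths of length less than $|V|$, so finitely many terms have a given $|V|$. Surjectivity of \eqref{eq:tau} gives \eqref{eq:bound} with $u=W$. Hence $T(W)$ is an integrable series.

\subsection{The Hecke correspondence}

\begin{proposition}\label{prop:hecke}
$T(W)$ is a current.
\end{proposition}

\begin{proof}
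The substitution at the node $i$ multiplies the integrand by $g[wC_i^\vee]$. Its poles lie at points $b$ and $q_2b$ with $b\in\bigcup_kx_kG$. No nontrivial power of $q_2$ lies in $G$. So for such $b$ equation \eqref{eq:S} has only two terms, and it suffices to prove
\begin{equation}\label{eq:two}
 \Res_{s=0}\psi(s)\Big(q_1^{1-\ell_i}A_i(qw)^{-1}T_V^{[q_2w]}+T_{V'}^{[w]}\Big)ds=0,\qquad w=be^s,
\end{equation}
for every power series $\psi$. Here $V'$ is $V$ with one more dimension at $(i,qb)$.

Let $\fP$ parametrize a point of $Z(V')$ together with a line $L\subset V'_{i,qb}$ killed by all $B_h$, and put $V=V'/L$. There are two descriptions of $\fP$.
\begin{itemize}
\item Over $Z(V)$ it is the projective bundle of quotient lines $L$ of $K=\ker\tau_{i,qb}$.
\item Inside the bundle of lines $\BP(V'_{i,qb})$ over $Z(V')$, it is the zero locus of the section $B|_L$ of $\Hom(L,E_{i,b})$. Here $W_{i,b}=0$ if this bundle is nonempty. The section is transversal, because the $B_h$ are unconstrained and stability is an open condition.
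\end{itemize}
Let a bundle have Chern roots $\xi$. The push-forward of $\varphi(c_1(L))$ is $\Res\varphi(s)ds/\prod(s-\xi)$ from the space of its quotient lines, and $-\Res\varphi(s)ds/\prod(\xi-s)$ from the space of its lines.

Put $\phi=qw$ and $r=\rk C_i$. The component of $C_i$ of weight $qb$ is $K-V_{i,q^2b}$. By \eqref{eq:id},
\begin{equation}
 g[q_2wC_i^\vee]=q_1^{-r}\,\hat\eta[C_i/\phi]\;\frac{\prod_{V_{i,q^2b}}(s-\xi)}{\prod_K(s-\xi)} .
\end{equation}
The class of $\fM(V,W)$ is the Euler class $e(R(V,V))$. On $\fP$ we have
\[
 e(R(V,V))\,e(\Hom(V_{i,q^2b},L))=e(R(V,V')).
\]
Also $Y[C]A_i(\phi)^{-1}=Y[C']$ for $s=c_1(L)$. So the first term of \eqref{eq:two} equals
\begin{equation}\label{eq:first}
 \int_\fP e(R(V,V'))\,\psi(s)\,Y[C']\cdot q_1^{1-\ell_i-r}\,\kappa\;\hat\eta[C_i/\phi],\qquad s=c_1(L).
\end{equation}

The component of $C_i'$ of weight $b$ is $K'-V'_{i,qb}$, where $K'=\ker\tau_{i,b}$. Hence
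\begin{equation}
 g[wC_i'^{\vee}]=\hat\eta[\phi C_i'^\vee/q]^{-1}\;\frac{\prod_{K'}(\xi-s)}{\prod_{V'_{i,qb}}(\xi-s)} .
\end{equation}
On $\BP(V'_{i,qb})$ we have
\[
 e(R(V',V'))\,e(\Hom(L,K'))=e(R(V,V'))\,e(\Hom(L,E_{i,b})),
\]
and the last factor is the class of $\fP$. So the second term of \eqref{eq:two} equals
\begin{equation}\label{eq:second}
 -\int_\fP e(R(V,V'))\,\psi(s)\,Y[C']\cdot\kappa'\;\hat\eta[\phi C_i'^\vee/q]^{-1},\qquad s=c_1(L).
\end{equation}

Substituting $V_i'=V_i+\phi$ in \eqref{eq:N} gives
\begin{equation}
 \Omega'-\Omega=C_i/\phi+\phi C_i'^\vee/q,\qquad \rk N'-\rk N=r+\ell_i-1 .
\end{equation}
Therefore \eqref{eq:first} and \eqref{eq:second} cancel. If $\fP$ is empty, the same formulas show that both terms vanish.
\end{proof}

\subsection{Products and derivatives}\label{sec:Td}
The variety $\fM(V,W)$ is the product of the varieties for the separate sites of $W$. Label their bundles by superscripts. By \eqref{eq:id}, the terms of $\kappa$ that mix the factors $k$ and $l$ give
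\[
 \prod_j\zeta\big[C_j^k(V_j^l)^\vee+W_j^l(V_j^k)^\vee\big].
\]
This is the contraction of $Y[C^k]$ with $Y[C^l]$, divided by that of $Y[W^k]$ with $Y[W^l]$. Thus
\begin{equation}\label{eq:prod}
 T(W)=\prod_{k<l}f_{i_ki_l}(x_l/x_k)\;T_{i_1}(x_1)\cdots T_{i_n}(x_n).
\end{equation}

Let $d=\prod_k\p^{p_k}Y_{i_k,a_k}$ be a dominant monomial, with its factors in a chosen order. The $a_k$ are arbitrary. Put $x_k=a_ke^{s_k}$, and let $T[d]$ be the coefficient of $\prod_k s_k^{p_k}/p_k!$ in the Laurent expansion of \eqref{eq:prod}. Extend $T[\,\cdot\,]$ linearly.

Then $T[d]$ is a current with leading term $d$. Indeed, consider the nonzero terms of $T(W)$ whose indices tend to those of one $\beta$-string. Summing \eqref{eq:bound} over the sites that tend to $\beta$ bounds $|V|$, so there are finitely many such terms. They form a union of strings for each block that tends to $\beta$. Proposition~\ref{prop:hecke} and Lemma~\ref{lem:coll} now apply.

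\section{W-algebra}

\subsection{Basis, duality and generators}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any finite quiver, with parameters satisfying \eqref{eq:ass}.
\begin{enumerate}
\item Taking the dominant part is an isomorphism from $\cW_u$ onto the space of all series below $u$ with dominant terms. In particular, every node has a fundamental current $T_i=Y_i+\cdots$.
\item The screening charges and the dual screening charges define the same spaces $\cW_u$.
\item Suppose that the masses are non-resonant, or that all $f_{ij}$ continue meromorphically to $\BC$. Then the $T_i$ freely generate the W-algebra, in the following sense. Let $T[d]$ be the Laurent coefficients of the right side of \eqref{eq:prod}, as in Sec.~\ref{sec:Td}. The map $\sum_Vd_V\mapsto\sum_VT[d_V]$ is a bijection from the series below $u$ with dominant terms onto $\cW_u$.
\end{enumerate}
\end{theorem}

Part (2) follows from Proposition~\ref{prop:one}, because \eqref{eq:theta} and \eqref{eq:ass} are symmetric in $q_1$ and $q_2$.

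Parts (1) and (3) reduce to existence. Suppose that every dominant monomial $d$ is the leading term of a current $T[d]$. For a dominant series $\sum d_V$, the sum $\sum T[d_V]$ is again a series. By \eqref{eq:bound}, finitely many $d_V$ contribute to each of its strings, so it is a current. Conversely, by \eqref{eq:top} we can subtract terms $T[d_V]$ from any current, degree by degree, until nothing is left. Thus $\sum d_V\mapsto\sum T[d_V]$ is a bijection onto $\cW_u$. Its composition with the dominant part is unitriangular, which gives (1).

With Sec.~\ref{sec:Td}, this proves the theorem for non-resonant masses. The next two subsections supply existence in the remaining cases.

\subsection{Resonant masses}
At special masses the coefficients of \eqref{eq:T} have poles. We show that the poles can be removed by subtracting other currents.

Put $\mu_e(\ep)=\mu_e\exp(\lambda_e\ep)$, with the $\lambda_e$ linearly independent over $\mathbb Q$. For all but countably many $\ep$, the parameters are multiplicatively independent and satisfy \eqref{eq:ass}. The currents $T[d]$ for these masses have coefficients meromorphic in $\ep$. Expand them at $\ep=0$. We obtain series $T[d](\ep)$ with terms in $\cP((\ep))$. As in Sec.~\ref{sec:Td}, their strings are finite and solve the \emph{deformed equation}, that is, \eqref{eq:S} with $\sigma_n$ expanded in $\ep$.

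Expand $\Theta[d]$ in the same way. The masses enter \eqref{eq:theta} only through $Y[C]$ and through the factors $\zeta(m_ex_k/x_l)$ for loops $e$. These are regular because $m_e\notin\Lambda$. So $\Theta[d](\ep)$ has no negative powers of $\ep$, and its constant term is $\Theta[d]$.

Let $F(\ep)$ be a finite $\beta$-string that solves the deformed equation. Its lowest coefficient in $\ep$ solves \eqref{eq:S}, so Proposition~\ref{prop:one} applies to that coefficient. Subtracting and repeating, we get
\begin{equation}\label{eq:ep}
 F(\ep)=\sum_V\Theta[d_V](\ep),
\end{equation}
where the $d_V$ are Laurent series with $\beta$-dominant coefficients. By \eqref{eq:bound} the sum over $V$ is finite. Suppose that $F_V$ is regular in $\ep$ for $|V|<n$. By unitriangularity, so is $d_V$ for $|V|<n$. Hence for $|V|=n$ the principal part of $F_V$ equals that of $d_V$, and it is $\beta$-dominant.

Now start from $F=T[d](\ep)$, whose leading term $d$ is regular. Let $n$ be the least degree in which a pole in $\ep$ occurs. The last paragraph applies to every block, so the principal parts $e_V$ of the terms with $|V|=n$ are dominant. Subtract $\sum_{|V|=n}T[e_V](\ep)$. This removes the poles in degree $n$ and does not change lower degrees.

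Continue by induction on $n$. By \eqref{eq:bound}, each string is changed only finitely often. The limit is therefore integrable, regular in $\ep$, and solves the deformed equation. At $\ep=0$ it is a current with leading term $d$. This completes the proof of part (1).

\subsection{Meromorphic contractions}
Suppose the $f_{ij}$ are meromorphic, and take fundamental currents from part (1). By Wick's theorem, the right side of \eqref{eq:prod} is a series with meromorphic coefficients and leading term $Y[W]$.

For generic $x_k$ the factors occupy disjoint sets of blocks. So in a given block $\beta$ only one factor, say the $k$-th, has poles. The contraction of $\sigma_n(w)$ with $Y_i(x)$ is $g(q_2^nw/x)/g(w/x)$. Hence the sum over $n$ in \eqref{eq:S} for the product is the Wick product of the same sum for the $k$-th factor with the fields $T_{i_l}(x_l)^{[w]}$, $l\neq k$. These fields and the contractions are regular at $w=b$. So the product is a current.

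A string at the collision point receives finitely many terms, since each factor is integrable. By Lemma~\ref{lem:coll} the Laurent coefficients $T[d]$ are currents. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Poles of the operator product}
The preprojective algebra $\Pi$ is the path algebra of the double quiver modulo the relation $\sum_h\sgn(h)\,h\bar h=0$. Give each path the mass $\prod m_h$, and let $\Pi_{ij}(a)$ be spanned by the paths from $i$ to $j$ of mass $a$. For non-resonant masses there are finitely many paths of bounded height, so these spaces are finite-dimensional.

The order of the pole of a series is the largest order among its weight components.

\begin{theorem}\label{thm:poles}
Let the masses be non-resonant, and let $T_i$ be given by \eqref{eq:T}. For every $a\in\BC^\times$, the product $f_{ij}(y/x)T_i(x)T_j(y)$ has a pole at $y=ax$ of order exactly
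\[
 n_{ij}(a)=\dim\Pi_{ij}(qa)+\dim\Pi_{ji}(q/a).
\]
\end{theorem}

\begin{proof}
Let $W=W'\oplus W''$ be the sum of two lines at the sites $(i,x)$ and $(j,ax)$. Let $\BC^\times$ scale $W''$, with equivariant parameter $\ep$. The fixed locus in $\fM(V,W)$ is the union of the projective varieties $\fM(V',W')\times\fM(V'',W'')$ with $V'+V''=V$.

The weight components of $\Omega$ are vector bundles. So $\kappa$ is defined in completed equivariant cohomology, without inverting $\ep$. On the fixed locus, division by the Euler class of the normal bundle turns $\hat\eta$ into $\eta$ on the conormal roots. By \eqref{eq:prod}, the $V$-component of the product at $y=axe^\ep$ is therefore the localized integral of $\kappa\,Y[C]$ over $\fM(V,W)$.

\emph{A proper map.} Paths have nonnegative height, while $\hgt q<0$. So no path has mass $q$, and paths of masses $qa$ and $q/a$ cannot both exist. Exchanging the two currents if necessary, assume that no path has mass $q/a$.

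By \cite{LP}, the invariants of $(B,I,J)$ are generated by traces along cycles and by matrix elements of $JB_\gamma I$, where $\gamma$ is a path. There are no cycles of sites, because arrows raise the height. The only matrix elements are those from $W'$ to $W''$, with $\gamma$ a path from $i$ to $j$ of mass $qa$.

These matrix elements vanish on the ideal of preprojective relations. Indeed, \eqref{eq:moment} replaces a relation by $-IJ$, and the result is a product of two matrix elements, one of which is zero. We obtain a proper equivariant map
\begin{equation}
 \pi:\fM(V,W)\longrightarrow\BE=\Hom\big(\Pi_{ij}(qa)\otimes W',W''\big),\qquad \dim\BE=n_{ij}(a).
\end{equation}
By the localization formula our integral equals
\begin{equation}\label{eq:push}
 \ep^{-\dim\BE}\,\pi_*\big(\kappa\,Y[C]\big),\qquad \pi_*\big(\kappa\,Y[C]\big)\in\cP[[\ep]].
\end{equation}
So the order is at most $\dim\BE$.

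\emph{The bound is attained.} We may assume $\BE\neq0$, so that $a\in G$. Let $\mathsf F$ be the free graded module over the path algebra generated by $W$. A point $\lambda\in\BE$ defines a map $J_\lambda:\mathsf F\to W''$, which vanishes on paths starting from $W''$. Let $\mathsf N_\lambda$ be the largest graded submodule killed by $J_\lambda$.

This submodule contains the preprojective relations and all paths from $W''$. Hence $\mathsf F/\mathsf N_\lambda$ is a stable zero of \eqref{eq:moment} lying over $\lambda$. It is spanned by paths from $W'$ of height at most $\hgt(qa)$. So its graded dimension takes finitely many values, and one value $V$ occurs for a Zariski dense set of $\lambda$.

Every stable point over $\lambda$ is a quotient $\mathsf F/\mathsf N$ with $\mathsf N\subset\mathsf N_\lambda$. For $\lambda$ in that dense set, the fibre of $\pi$ in $\fM(V,W)$ is therefore a single point. Since $\pi$ is proper and $\fM(V,W)$ has pure dimension, we get $\dim\fM(V,W)=\dim\BE$ and $\deg\pi>0$. Thus
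\[
 \pi_*\big(\kappa\,Y[C]\big)=\deg\pi\cdot\kappa_0\,Y[W-Vc]+O(\ep),
\]
where $\kappa_0$ is the constant term of $\kappa$. All weights of $\Omega$ lie in $G$, and $q_1^{-1}\notin G$. So $\kappa_0\neq0$, and \eqref{eq:push} has a pole of order $\dim\BE$.
\end{proof}

\section{Examples}

\subsection{A non-integrable solution: $A_1$-example}\label{sec:nonint}
Put $M_n=Y(1)^{-1}A(q_1)^{-1}A(q_1^2)^{-1}\cdots A(q_1^n)^{-1}$ for $n\geq0$. The contraction with $S$ telescopes:
\begin{equation}
 M_n^{[w]}=\frac{(1-q_1w)(1-qw)}{(1-q_1^{-n}w)(1-qq_1^{-n}w)}\,M_n .
\end{equation}
Thus $M_n$ has a simple pole at $q_1^n$, and for $n\geq1$ another at $q_1^{n-1}/q_2$. In \eqref{eq:S}, the pole of $M_n$ at $q_1^n$ meets only the pole of $M_{n+1}$ at $q_1^n/q_2$. So there are unique nonzero constants $\gamma_n$, with $\gamma_0=1$, such that $\sum_n\gamma_nM_n$ solves \eqref{eq:S} in every weight.

The leading term $Y^{-1}$ is not dominant, so this series is not generated by $T$. It also fails the dual equation. There, the pole of $M_0$ at $w=1$ could only cancel against a term containing $A(q_2)^{-1}$. All three parts of Theorem~\ref{thm:main} are therefore false without integrability.

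\subsection{Collisions in hyperbolic quivers}
Take generic masses, and let three distinct arrows $h_1,h_2,h_3\in H$ leave the node $i$. Consider $T_i(x)$. Let $V$ consist of the site $(i,x)$ and the three sites reached from it along these arrows. Then $\fM(V,W)$ is a point, and $C$ has rank $3-1=2$ at $(i,x/q)$. So $Y_i(x/q)^2$ occurs in $T_i(x)$, in a term with nonzero coefficient.

Add the site $(i,x/q)$ to $V$. The variety becomes $\BP^1$, with $V_{i,x/q}=\mathcal O(1)$ and all other bundles trivial. Its contribution is
\begin{equation}
 \big(\mathrm{const}-\kappa_0\,\p\log A_i(x/q)\big)\,Y[W-Vc],\qquad\kappa_0\neq0 .
\end{equation}
This applies to the quiver with one node and two loops, and to the quiver with two nodes and three arrows. In \cite[\S5.6]{KP} the first few terms suggested that their fundamental currents are free of collisions. In fact a square appears at order four in the couplings, and a derivative at order five.

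\subsection{One loop: $\widehat A_0$-example}
Here $\Pi$ is a polynomial ring in two variables, of masses $\mu^{-1}$ and $\mu/q$. For generic $\mu$, Theorem~\ref{thm:poles} shows that all poles of the product are simple. They occur exactly at
\begin{equation}
 (y/x)^{\pm1}=\mu^{-r}(\mu/q)^s,\qquad r,s\geq1 .
\end{equation}
For $\mu=q^{1/2}$ they merge into poles of order $k-1$ at $y/x=q^{\pm k/2}$, $k\geq2$.

\section{Applications}

\subsection{Quadratic relations}
Let the masses be non-resonant. The two orders of the product \eqref{eq:prod} are expansions of the same rational function. Hence
\begin{equation}
 f_{ij}\Big(\frac yx\Big)T_i(x)T_j(y)-f_{ji}\Big(\frac xy\Big)T_j(y)T_i(x)
 =\sum_a\sum_{k=0}^{n_{ij}(a)-1}F_{a,k}(x)\,(y\p_y)^k\delta\Big(\frac y{ax}\Big),
\end{equation}
with finitely many terms at each order in the couplings. The $F_{a,k}$ are currents by Lemma~\ref{lem:coll}, so Theorem~\ref{thm:main} expresses them through the $T_i$. By Theorem~\ref{thm:poles}, the coefficient with $k=n_{ij}(a)-1$ is nonzero.

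\subsection{Finite type and R-matrices}
Let $\Gamma$ be Dynkin with Coxeter number $\mathsf h$, and take all $m_h=v=q^{-1/2}$. Write $v(c^{-1})_{ij}=\sum_{l\geq1}\tilde c_{ij}(l)v^l$. The space $\Pi_{ij}(v^{l-1})$ has dimension $\tilde c_{ij}(l)$ for $1\leq l<\mathsf h$, and it vanishes for larger $l$ \cite{MOV}. By Theorem~\ref{thm:poles}, the exact denominator of the operator product is $d_{ij}(y/x)\,d_{ji}(x/y)$, where
\begin{equation}
 d_{ij}(t)=\prod_{l=1}^{\mathsf h-1}(t-v^{l+1})^{\tilde c_{ij}(l)} .
\end{equation}
By \cite[Theorem 1.1]{Fuj}, $d_{ij}$ is the denominator of the normalized R-matrix between the $i$-th and $j$-th fundamental modules of $U_v(L\mathfrak g_\Gamma)$. For the central node of $D_4$, for instance, it is $(t-v^2)(t-v^4)^2(t-v^6)$.

\subsection{Affine and indefinite type}
Let $\Gamma$ be connected and not Dynkin. Then $\Pi$ is Koszul, and its Hilbert series is $(1-t\,\mathsf A+t^2)^{-1}$, where $\mathsf A$ is the adjacency matrix of the double quiver \cite{EE}. The Koszul resolution is homogeneous for the masses. Therefore
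\begin{equation}
 \sum_a\dim\Pi_{ij}(a)\;a=(c^{-1})_{ij},
\end{equation}
with the right side expanded in positive powers of the $m_h$; compare \cite{FuM}. So for non-resonant masses, the inverse of the mass-deformed Cartan matrix gives the position and the order of every pole in the product of two fundamental currents.

\end{document}
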